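\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sEF}{\mathrm{sEF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Strong Simultaneous Envy-Freeness\\ and Discrepancy with Common Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $n$ agents, each of whom judges a bundle by $\ell$ additive criteria. Let $\sEF(n,\ell)$ be the number of goods that one may need to delete from an envied bundle so that the envy disappears in all criteria at once. Kawase, Roy and Sanpui introduced this problem and proved that $\sEF(n,\ell)\le n^2\ell^2$. Results on group fair division place $\sEF(n,\ell)$ between $\Omega(\sqrt{n\ell})$ and $O(\ell^{3/2}\sqrt n)$. We show that $\sEF(n,\ell)=\Theta(\ell\sqrt n)$ for all $n,\ell\ge2$, and that an allocation attaining this bound can be found in polynomial time.

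More generally, if one deletion has to work for any given $s$ criteria, then the answer is $\Theta(\sqrt{n\ell s})$, both for goods and for chores. The upper bounds rescale the criteria so that the recently proved Koml\'os bound can be applied.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fair division with several criteria}

Indivisible goods cannot always be divided without envy. If every agent has a single valuation, there is an allocation in which any envy vanishes once one good is deleted from the envied bundle~\cite{LMMS}. Often, however, a bundle is judged in several ways. A set of servers provides processors, memory and bandwidth, and a bundle given to a family is evaluated by each of its members.

Formally, we have $n$ agents and a finite set $M$ of goods. Agent $i$ has $\ell$ \emph{criteria}, which are nonnegative additive valuations $v_{i1},\dots,v_{i\ell}$ on $M$. An \emph{allocation} is a partition $M=A_1\sqcup\dots\sqcup A_n$. The following notion is due to Kawase, Roy and Sanpui~\cite{KRS}.

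\begin{definition}
An allocation is \emph{strongly simultaneously envy-free up to $c$ goods} (strong $\sEF c$) if for all $i,j\in[n]$ there is a set $X\subseteq A_j$ with $|X|\le c$ such that
\begin{equation}\label{eq:def}
v_{ir}(A_i)\ge v_{ir}(A_j\setminus X)
\end{equation}
for every $r\in[\ell]$. We write $\sEF(n,\ell)$ for the least $c$ such that every instance with $n$ agents and $\ell$ criteria has a strong $\sEF c$ allocation.
\end{definition}

It is essential that $X$ does not depend on $r$. If it may depend on $r$, the notion is called \emph{weak} $\sEF c$, and it is the usual envy-freeness up to $c$ goods for $n$ groups of $\ell$ people. The following was known about the strong notion.

\begin{theorem}[Kawase--Roy--Sanpui, \cite{KRS}]
We have $\sEF(n,\ell)\le n^2\ell^2$. For two agents, $\Omega(\ell)=\sEF(2,\ell)\le 2\ell-1$.
\end{theorem}

For the weak notion and $\ell\ge2$, the optimal $c$ is $\Theta(\sqrt{n\ell})$. The upper bound is due to Manurangsi and Suksompong~\cite{MS}, and the lower bound to Dupr\'e la Tour~\cite{Dupre}. Taking the union of the $\ell$ deleted sets turns a weak guarantee into a strong one, so
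\[
\Omega(\sqrt{n\ell})=\sEF(n,\ell)=O(\ell^{3/2}\sqrt n).
\]
These bounds differ by a factor of $\ell$. Our main result improves each of them by a factor of $\sqrt\ell$ and thus determines the order of $\sEF(n,\ell)$.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $\ell\ge2$ we have
\[
\sEF(n,\ell)=\Theta(\ell\sqrt n).
\]
A strong $\sEF c$ allocation with $c=O(\ell\sqrt n)$ can be found by a deterministic polynomial-time algorithm in the unit-cost real-RAM model. The lower bound holds for valuations that give each good the value $0$ or $1$.
\end{theorem}

The assumption $\ell\ge2$ is needed, since $\sEF(n,1)=1$. The weak and the strong notions are the two ends of the following scale.

\begin{definition}
Let $1\le s\le\ell$. An allocation is \emph{$s$-wise $\sEF c$} if for all $i,j\in[n]$ and every $S\subseteq[\ell]$ with $|S|\le s$ there is a set $X\subseteq A_j$ with $|X|\le c$ such that \eqref{eq:def} holds for all $r\in S$. We write $\sEF_s(n,\ell)$ for the least $c$ that can always be guaranteed.

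For chores, where the $v_{ir}$ are costs, we require instead that $X\subseteq A_i$ and $v_{ir}(A_i\setminus X)\le v_{ir}(A_j)$ for all $r\in S$.
\end{definition}

\begin{theorem}\label{thm:swise}
For all $n\ge2$, $\ell\ge2$ and $1\le s\le\ell$ we have
\[
\sEF_s(n,\ell)=\Theta(\sqrt{n\ell s}).
\]
The same holds for chores.
\end{theorem}

For goods, the case $s=1$ is the result of~\cite{MS,Dupre} quoted above. Our proof of Theorem~\ref{thm:swise} uses Brouwer's theorem, and we claim an efficient algorithm only in the setting of Theorem~\ref{thm:main}.

\paragraph{Our contributions}
\begin{itemize}
\item We determine $\sEF(n,\ell)$ up to an absolute constant, with an efficient algorithm.
\item We obtain tight bounds for all the notions between the weak and the strong one, for goods and for chores.
\item We prove a multi-color discrepancy theorem in which the error is measured by the size of one deleted set that serves many valuations.
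\end{itemize}

\subsection{Discrepancy}

In a vector balancing problem, one looks for signs that make the sum of given vectors small in every coordinate. For vectors in $[-1,1]^d$, Spencer's theorem gives the error $O(\sqrt d)$~\cite{Spencer}. With $d=n\ell$, this is the source of the bound for the weak notion. It is not enough for the strong notion, because it does not distinguish a good that matters to many criteria from a good that matters to few. We need a bound that depends on the Euclidean norms of the vectors.

For vectors of norm at most $1$, Banaszczyk obtained the error $O(\sqrt{\log d})$~\cite{Ban}. Koml\'os conjectured that a constant suffices, and this was recently proved by Guo, Fang and Lu. Another proof was given by Karingula and Lovett~\cite{KL}.

\begin{theorem}[Guo--Fang--Lu, \cite{GFL1,GFL2}]\label{thm:komlos}
There is an absolute constant $K\ge1$ with the following property. For any $w_1,\dots,w_m\in\R^d$ with $\|w_g\|_2\le1$, there are signs $\varepsilon_g\in\{-1,1\}$ such that $\|\sum_g\varepsilon_gw_g\|_\infty\le K$. Moreover, such signs can be found in deterministic polynomial time in the unit-cost real-RAM model.
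\end{theorem}

The existence statement holds with $K=3\sqrt{2\pi}$~\cite{GFL1}, and the algorithmic one with $K=8272$~\cite{GFL2}. We fix the latter value and do not optimize constants.

\paragraph{Our techniques.}
For the algorithm in Theorem~\ref{thm:main}, each agent $i$ first takes a set $G_i$ of at most $t$ goods. The value $v_{ir}(G_i)$ is then the error that she can afford in criterion $r$ when the other goods are split, and $G_j$ is the set deleted from the bundle of agent $j$. Goods are assigned in advance already in~\cite{KRS}, separately for each criterion. Assigning goods of large column sum in advance, and splitting the rest by a discrepancy bound that is sensitive to column sums, is the gifting technique of Shekhovtsov, Sokolov, Cherniavskii and Kupavskii~\cite{SSCK}.

We choose $G_i$ by a local search on the product $\prod_rv_{ir}(G_i)$, similar to the local search for Nash welfare in~\cite{FMS}. After criterion $r$ is divided by $v_{ir}(G_i)$, every remaining good has total value $O(\ell/t)$ over the criteria of agent $i$. Its Euclidean norm over all agents is therefore $O(\ell\sqrt n/t)$, and Theorem~\ref{thm:komlos} applies when $t$ is a large multiple of $\ell\sqrt n$.

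This argument does not cover chores, and for $s<\ell$ the sets $G_j$ are too large to be deleted. For Theorem~\ref{thm:swise} we instead make sure that \emph{every} bundle holds a reserve of valuable items. For a single criterion, this is done in~\cite{MS} by spreading its most valuable items evenly. Our reserve has two kinds of items. An item that matters to many criteria is shared among them, and an item that is very valuable to a few criteria is kept for those criteria only. Which items are of which kind depends on the scales of the criteria, and the scales depend on the reserve. We find consistent scales by a fixed point argument.

For the lower bound we use pairs of complementary valuations, as in~\cite{MM,Dupre}, on many disjoint blocks of goods. The deletions add up only if the same pair of agents has large envy in many blocks. For this reason we bound the \emph{average} envy in a block, using a matrix that embeds $\ell_2$ into $\ell_1$.

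\paragraph{Organization.}
Section~\ref{sec:common} states our discrepancy theorem, which is proved in Section~\ref{sec:consensus}. Section~\ref{sec:upper} contains the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:swise}, and Section~\ref{sec:lower} contains the lower bounds.

\subsection{Discrepancy with common deletions}\label{sec:common}

In the next theorem the parts have no owners, their number is arbitrary, and different agents may have different numbers of criteria.

\begin{theorem}[Discrepancy with common deletions]\label{thm:consensus}
Suppose that each agent $i\in[n]$ has nonnegative additive valuations $v_{i1},\dots,v_{i\ell_i}$ on $M$ and an integer $1\le s_i\le\ell_i$. Put
\[
W=\Big(\sum_{i=1}^n\ell_is_i\Big)^{1/2}.
\]
For every $k\ge1$ there is a partition $M=B_1\sqcup\dots\sqcup B_k$ with the following property. For all $i\in[n]$, $j\in[k]$ and $S\subseteq[\ell_i]$ with $|S|\le s_i$, there is a set $X\subseteq B_j$ with $|X|\le 97KW$ such that
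\[
v_{ir}(B_j\setminus X)\le\min_{j'\in[k]}v_{ir}(B_{j'})\qquad\text{for all }r\in S.
\]
\end{theorem}

For $s_1=\dots=s_n=1$ this is the bound on consensus $1/k$-division from~\cite{MS}.

\subsection{Related work}

\paragraph{Several valuations per bundle.}
Envy-freeness up to $c$ goods for groups was studied in~\cite{KSV}. Two valuations per bundle appear in fair division with an allocator's preference~\cite{BLLST}, with market values~\cite{BELS}, and among couples~\cite{GY}. In these models each valuation has its own deleted set. Besides the bounds quoted above, the paper~\cite{KRS} treats the complexity of deciding whether weak or strong $\sEF c$ allocations exist. Efficiency in the same model is considered in~\cite{KRS2}.

\paragraph{Discrepancy.}
Multi-color discrepancy was developed by Doerr and Srivastav~\cite{DS} and was connected to group fair division in~\cite{MS}. Lower bounds for many colors were improved in~\cite{CLS} and made tight in~\cite{MM}. For proportionality among groups of unequal sizes, nearly tight bounds were obtained in~\cite{SSCK} through one-sided discrepancy.

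\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. If $f$ is a real-valued or vector-valued function on $M$ and $B\subseteq M$, then $f(B)=\sum_{g\in B}f(g)$. Inequalities between functions on $M$ are meant pointwise. The all-ones vector is $\mathbf 1$, and $\E_j$, $\E_{i,j}$ denote averages over independent uniform indices from $[n]$.

\section{Proof of Theorem~\ref{thm:consensus}}\label{sec:consensus}

We start with a version of Theorem~\ref{thm:komlos} for $k$ colors. It follows by the standard reductions of Lov\'asz, Spencer and Vesztergombi~\cite{LSV} and of Doerr and Srivastav~\cite{DS}, which we include for completeness.

\begin{lemma}\label{lem:multi}
Let $w\colon M\to\R^d$ satisfy $\|w(g)\|_2\le\rho$ for all $g\in M$. For every $k\ge1$ there is a partition $M=B_1\sqcup\dots\sqcup B_k$ such that
\[
\|w(B_j)-w(M)/k\|_\infty\le6K\rho\qquad\text{for all }j\in[k].
\]
It can be found in polynomial time in the model of Theorem~\ref{thm:komlos}.
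\end{lemma}

\begin{proof}
We first show that for any nonempty $Q\subseteq M$ and $p\in[0,1]$ there is $Q'\subseteq Q$ with
\begin{equation}\label{eq:weighted}
\|w(Q')-p\,w(Q)\|_\infty\le2K\rho.
\end{equation}
Let $u=\lceil\log_2|Q|\rceil$, and round $p$ down to a multiple $p'$ of $2^{-u}$. This changes $p\,w(Q)$ by at most $\rho$ in each coordinate. Start with $z=p'\mathbf 1\in[0,1]^Q$. For $e=u,u-1,\dots,1$, apply Theorem~\ref{thm:komlos} to those $w(g)$ for which $z_g$ is an odd multiple of $2^{-e}$, and add $\varepsilon_g2^{-e}$ to each such $z_g$. After this step all coordinates are multiples of $2^{-e+1}$ in $[0,1]$, and $\sum_gz_gw(g)$ has moved by at most $2^{-e}K\rho$ in each coordinate. The final $z$ is the indicator of a set satisfying \eqref{eq:weighted}.

Now split recursively. A set $Q$ that is to be cut into $\kappa\ge2$ parts is split by \eqref{eq:weighted} with $p=\lfloor\kappa/2\rfloor/\kappa$. The two pieces are then cut into $\lfloor\kappa/2\rfloor$ and $\lceil\kappa/2\rceil$ parts. If $Q'$ is either piece and $\kappa'$ is its number of parts, then
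\[
\|w(Q')/\kappa'-w(Q)/\kappa\|_\infty\le2K\rho/\kappa'.
\]
Since $\kappa\ge\max\{2,2\kappa'-1\}$, the numbers of parts on the path from a leaf to the root are at least $1,2,3,5,9,\dots$. Their reciprocals sum to at most $3$, and the lemma follows from the triangle inequality.
\end{proof}

The main step is the following lemma about a single agent. In it, $x_r(g)$ is the fraction of the item $g$ that may be deleted for the sake of criterion $r$. The function $f_r$ is the value that survives this deletion, and $b_r$ is the reserve, a part of the deleted value that we shall spread over all bundles.

\begin{lemma}\label{lem:scales}
Let $v_1,\dots,v_\ell$ be nonnegative additive valuations on $M$, and let $q,L>0$. There are numbers $y_r>0$ and functions $x_r\colon M\to[0,1]$ and $b_r\colon M\to\R_{\ge0}$, $r\in[\ell]$, such that the following holds with $a_r=v_r/y_r$ and $f_r=(1-x_r)a_r$.
\begin{enumerate}
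\item[(1)] $b_r+f_r\le a_r$ for every $r$.
\item[(2)] $\sum_{r}(b_r^2+f_r^2)\le3q$.
\item[(3)] $x_r\le b_r+\frac1q\sum_{r'}b_{r'}$ for every $r$.
\item[(4)] $b_r(M)\le L$ for every $r$, with equality unless $f_r$ is identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\ge0$ put $\varphi(z)=\min\{1,\max\{0,z-1\}\}$. Then $\varphi(z)>0$ only if $z>1$, and
\begin{equation}\label{eq:ramp}
(1-\varphi(z))\,z\le\min\{z,1\}.
\end{equation}
Given any $y\in\R_{>0}^\ell$, define the following functions on $M$:
\[
a_r=\frac{v_r}{y_r},\qquad\hat a_r=\min\{a_r,1\},\qquad\sigma=\sum_r\hat a_r,\qquad p_r=\varphi(a_r),\qquad h=\varphi(\sigma/q),
\]
\[
x_r=h+(1-h)p_r,\qquad b_r=h\cdot\frac{q\,\hat a_r}{\max\{\sigma,q\}}+(1-h)p_r.
\]
The first term of $b_r$ is the shared reserve, and the second is the reserve of criterion $r$ alone. We check that (1)--(3) hold for every $y$, and then choose $y$ so that (4) holds.

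If $p_r>0$ at some item, then $a_r>1$ and $\hat a_r=1$ there. Hence $p_r\le p_ra_r$ and $p_r\le\hat a_r$. The first term of $b_r$ is at most $h\hat a_r\le ha_r$. Therefore $b_r\le x_ra_r$, which is (1), and also $b_r\le\hat a_r\le1$.

Next, $1-x_r=(1-h)(1-p_r)$, so \eqref{eq:ramp} gives $f_r\le(1-h)\hat a_r\le1$. Applying \eqref{eq:ramp} to $z=\sigma/q$ gives $(1-h)\sigma\le q$. Thus
\[
\sum_rf_r\le(1-h)\sigma\le q,\qquad\sum_rb_r\le hq+(1-h)\sigma\le2q.
\]
All the summands lie in $[0,1]$, so (2) follows.

Wherever $h>0$ we have $\sigma>q$, and the first terms of $b_1,\dots,b_\ell$ add up to exactly $hq$. Hence $h\le\frac1q\sum_{r'}b_{r'}$ everywhere. Together with $(1-h)p_r\le b_r$, this proves (3).

It remains to choose $y$. Take $\delta>0$ such that every nonzero value $v_r(g)$ is at least $2\delta$, and put $Y=\delta+\max_rv_r(M)/L$. Each $b_r(M)$ is a continuous function of $y$. By Brouwer's theorem, the map of $[\delta,Y]^\ell$ to itself given by
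\[
y_r\longmapsto\min\big\{Y,\ \max\{\delta,\ y_r+b_r(M)-L\}\big\},\qquad r\in[\ell],
\]
has a fixed point $y$. If $b_r(M)>L$ at this point, then $y_r=Y$. But then $b_r(M)\le a_r(M)=v_r(M)/Y<L$, a contradiction. If $b_r(M)<L$, then $y_r=\delta$. In that case every item has either $a_r=0$, or $a_r\ge2$ and $p_r=1$, so $f_r$ vanishes identically. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consensus}]
Put $D_i=12KW/s_i$. For each agent $i$, apply Lemma~\ref{lem:scales} with $q=\ell_i/s_i$ and $L=3kD_i$, and denote the resulting objects by $y_{ir},a_{ir},x_{ir},b_{ir},f_{ir}$. Let $w(g)$ be the vector that has the two coordinates $b_{ir}(g)/D_i$ and $f_{ir}(g)/D_i$ for each pair $(i,r)$. By property (2),
\[
\|w(g)\|_2^2\le\sum_{i=1}^n\frac{3\ell_i}{s_i}\cdot\frac{s_i^2}{144K^2W^2}=\frac1{48K^2}\le\frac1{(6K)^2}.
\]
Lemma~\ref{lem:multi} gives a partition $B_1,\dots,B_k$ such that, for all $i,r,j$,
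\begin{equation}\label{eq:balanced}
|b_{ir}(B_j)-b_{ir}(M)/k|\le D_i,\qquad|f_{ir}(B_j)-f_{ir}(M)/k|\le D_i.
\end{equation}

Fix an agent $i$ and drop the index $i$ from the notation. We claim that for all $r$ and all $j,j'\in[k]$,
\begin{equation}\label{eq:two}
b_r(B_j)\le4D\qquad\text{and}\qquad f_r(B_j)\le a_r(B_{j'}).
\end{equation}
The first inequality follows from property (4) and \eqref{eq:balanced}. The second is trivial if $f_r$ vanishes. Otherwise $b_r(M)=3kD$, so $b_r(B_{j'})\ge2D$. By \eqref{eq:balanced} and property (1),
\[
f_r(B_j)\le f_r(B_{j'})+2D\le f_r(B_{j'})+b_r(B_{j'})\le a_r(B_{j'}).
\]

Now fix $j$ and a nonempty set $S$ of at most $s$ criteria. We first delete fractionally, removing the fraction $\xi(g)=\max_{r\in S}x_r(g)$ of each $g\in B_j$. By property (3) and \eqref{eq:two}, the total amount removed is
\[
\xi(B_j)\le\sum_{r\in S}b_r(B_j)+\frac s\ell\sum_{r=1}^\ell b_r(B_j)\le8sD=96KW.
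\]
To make the deletion integral, minimize $\sum_gz_g$ over the polytope
\[
\Big\{z\in[0,1]^{B_j}:\ \sum_{g\in B_j}z_gv_r(g)\ge\sum_{g\in B_j}\xi(g)v_r(g)\ \text{ for all }r\in S\Big\},
\]
which contains $\xi$. An optimal vertex has at most $|S|\le s$ fractional coordinates. Since $s\le\sqrt{\ell s}\le W$, its support $X$ has size at most $96KW+s\le97KW$. Finally, for $r\in S$ and any $j'$,
\[
v_r(B_j\setminus X)\le\sum_{g\in B_j}(1-\xi(g))v_r(g)\le y_rf_r(B_j)\le y_ra_r(B_{j'})=v_r(B_{j'}).\qedhere
\]
\end{proof}

\section{Upper Bounds in Theorems~\ref{thm:main} and~\ref{thm:swise}}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:swise}]
Apply Theorem~\ref{thm:consensus} with $k=n$, $\ell_i=\ell$ and $s_i=s$, so that $W=\sqrt{n\ell s}$, and let $A_i=B_i$. For goods, agent $i$ uses the deletion from $A_j$ and compares what remains with $A_i$. For chores, she uses the deletion from $A_i$ and compares what remains with $A_j$. In both cases at most $97K\sqrt{n\ell s}$ items are deleted.
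\end{proof}

Taking $s=\ell$ already gives $\sEF(n,\ell)=O(\ell\sqrt n)$. We now give an algorithmic proof of this bound, which does not use Theorem~\ref{thm:consensus}. It also gives a little more: the set deleted from $A_j$ is the same for all envious agents. The gifts are provided by the following lemma.

\begin{lemma}\label{lem:gift}
Let $v_1,\dots,v_\ell$ be nonnegative additive valuations on a finite set $P$, and let $t\ge2\ell$ be an integer. One can find in polynomial time a set $G\subseteq P$ with $|G|\le t$ such that $v_r(G)>0$ whenever $v_r(P)>0$, and
\begin{equation}\label{eq:light}
\sum_{r:\,v_r(P)>0}\frac{v_r(g)}{v_r(G)}\le\frac{4\ell}t\qquad\text{for every }g\in P\setminus G.
\end{equation}
\end{lemma}

Note that \eqref{eq:light} bounds the \emph{sum} of the ratios. Taking the $t/\ell$ best goods for each criterion would only bound each ratio by $\ell/t$, and this would cost an extra factor of $\sqrt\ell$ below.

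\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $t=\lceil48K\ell\sqrt n\,\rceil$ and $P_1=M$. For $i=1,\dots,n$, apply Lemma~\ref{lem:gift} to the criteria of agent $i$ on $P_i$. Call the resulting set $G_i$, and put $P_{i+1}=P_i\setminus G_i$. Let $P=P_{n+1}$ be the set of goods that are left.

For $g\in P$, let $w(g)\in\R^{n\ell}$ have the coordinates $v_{ir}(g)/v_{ir}(G_i)$. If $v_{ir}(G_i)=0$, then $v_{ir}$ vanishes on $P$, and we set this coordinate to $0$. The coordinates are nonnegative, so \eqref{eq:light} gives
\[
\|w(g)\|_2^2\le\sum_{i=1}^n\Big(\sum_{r=1}^\ell w(g)_{ir}\Big)^2\le n\Big(\frac{4\ell}t\Big)^2\le\frac1{(12K)^2}.
\]
By Lemma~\ref{lem:multi}, we can find a partition $P=B_1\sqcup\dots\sqcup B_n$ with $\|w(B_j)-w(P)/n\|_\infty\le1/2$ for all $j$. Thus $\|w(B_j)-w(B_i)\|_\infty\le1$, which gives
\[
v_{ir}(B_j)\le v_{ir}(B_i)+v_{ir}(G_i)\qquad\text{for all }i,j,r.
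\]
For the allocation $A_i=G_i\cup B_i$, this inequality reads $v_{ir}(A_j\setminus G_j)\le v_{ir}(A_i)$. Since $|G_j|\le t$, the allocation is strong $\sEF t$. All the steps take polynomial time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gift}}

If $|P|\le t$, take $G=P$. Otherwise, discard the criteria that vanish on $P$; all sums and products over $r$ below run over the remaining ones. Put $\theta=\ell/t\le1/2$ and run Algorithm~\ref{alg:gift}.

\begin{algorithm}[h]
\caption{Choosing the gift}\label{alg:gift}
\begin{algorithmic}[1]
\State $G\gets$ a set of $t$ goods that contains a most valuable good for each criterion
\While{some $g\in P\setminus G$ has $\sum_rv_r(g)/v_r(G)>4\theta$}
\State $G'\gets G\cup\{g\}$
\State $g'\gets$ a good of $G'$ that minimizes $\sum_rv_r(g')/v_r(G')$
\State $G\gets G'\setminus\{g'\}$
\EndWhile
\State \Return $G$
\end{algorithmic}
\end{algorithm}

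Let $\Phi(G)=\prod_rv_r(G)$. This product is positive for the initial set.

\begin{claim}
Each iteration multiplies $\Phi(G)$ by at least $1+\theta$.
\end{claim}

\begin{proof}
Adding $g$ multiplies $\Phi$ by
\[
\prod_r\Big(1+\frac{v_r(g)}{v_r(G)}\Big)\ge1+4\theta.
\]
The quantities minimized in line 4 add up to at most $\ell$ over the $t+1$ goods of $G'$, so the least of them is at most $\theta$. Hence removing $g'$ multiplies $\Phi$ by
\[
\prod_r\Big(1-\frac{v_r(g')}{v_r(G')}\Big)\ge1-\theta.
\]
Since $\theta\le1/2$, we have $(1+4\theta)(1-\theta)\ge1+\theta$.
\end{proof}

In particular, every $v_r(G)$ stays positive. Also, $v_r(G)$ never exceeds $t$ times its initial value, so $\Phi$ grows by a factor of at most $t^\ell$ in total. The algorithm therefore stops after at most $\ell\ln t/\ln(1+\theta)\le2t\ln t$ iterations, and its stopping condition is \eqref{eq:light}. \qed

\section{Lower Bounds in Theorems~\ref{thm:main} and~\ref{thm:swise}}\label{sec:lower}

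We show that $\sEF_s(n,\ell)\ge\sqrt{n\ell s}/1700$. The case $s=\ell$ is the lower bound in Theorem~\ref{thm:main}. We need a sign matrix that keeps every vector large in the $1$-norm. The existence of such matrices is a standard fact of the type proved by Kashin~\cite{Kashin}, and we recall a short proof.

\begin{lemma}\label{lem:matrix}
For every integer $R\ge1$ there are an integer $N\ge R/64$ and a matrix $H\in\{-1,1\}^{R\times N}$ such that
\[
\frac1R\|Hz\|_1\ge\frac15\|z\|_2\qquad\text{for all }z\in\R^N.
\]
\end{lemma}

\begin{proof}
If $R\le64$, take a single column of ones. Otherwise let $N=\lceil R/64\rceil\le R/32$, and choose the rows $H_1,\dots,H_R$ independently and uniformly at random. For a unit vector $z$, the variable $Z=\langle H_1,z\rangle$ has $\E Z^2=1$ and $\E Z^4\le3$. By H\"older's inequality, $\E|Z|\ge1/\sqrt3$.

Let $\varepsilon_1,\dots,\varepsilon_R$ be independent uniform signs. Symmetrization and the contraction lemma for the $1$-Lipschitz function $|\cdot|$ (see \cite[Lemmas 26.2 and 26.9]{SSBD}) give
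\begin{align*}
\E\sup_{\|z\|_2=1}\Big(\E|\langle H_1,z\rangle|-\frac1R\|Hz\|_1\Big)
&\le\frac2R\,\E\sup_{\|z\|_2=1}\sum_{e=1}^R\varepsilon_e|\langle H_e,z\rangle|\\
&\le\frac2R\,\E\Big\|\sum_{e=1}^R\varepsilon_eH_e\Big\|_2\le2\sqrt{\frac NR}\le\frac2{\sqrt{32}}.
\end{align*}
Since $1/\sqrt3-2/\sqrt{32}>1/5$, some outcome has the required property.
\end{proof}

\subsection{Proof of the Lower Bound}

Let
\[
\beta=\min\{s,\lfloor\ell/2\rfloor\},\qquad p=\lfloor\ell/(2\beta)\rfloor.
\]
Then $\beta\ge s/3$, $p\ge\ell/(4\beta)$ and $2\beta p\le\ell$. Apply Lemma~\ref{lem:matrix} with $R=np$, and index the rows of $H$ as $H_{iu}$, where $i\in[n]$ and $u\in[p]$. The instance is as follows.
\begin{itemize}
\item The goods form $\beta$ disjoint blocks. Each block consists of $\lfloor n/2\rfloor$ copies of each of $N$ types.
\item For each block and each $u\in[p]$, agent $i$ has two criteria. The first gives the value $1$ to the goods of this block whose type has the entry $+1$ in $H_{iu}$. The second gives the value $1$ to the other goods of this block. Both give the value $0$ to all remaining goods.
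\item The other $\ell-2\beta p$ criteria of each agent are identically zero.
\end{itemize}

Fix an allocation. For a block $b\in[\beta]$ and agents $i,j$, let $e_b(i,j)$ be the maximum of $v_{ir}(A_j)-v_{ir}(A_i)$ over the $2p$ criteria $r$ of agent $i$ that belong to this block.

\begin{claim}\label{cl:average}
For every block $b$ we have $\E_{i,j}\,e_b(i,j)\ge\sqrt N/60$.
\end{claim}

\begin{proof}
Let $z_j\in\mathbb Z_{\ge0}^N$ count the goods of each type that $A_j$ contains from block $b$. For the two criteria indexed by $u$, the differences $v_{ir}(A_j)-v_{ir}(A_i)$ are $\frac12\langle\mathbf1\pm H_{iu},z_j-z_i\rangle$. Taking the larger one and averaging over $u$, we get
\[
e_b(i,j)\ge\frac12\langle\mathbf1,z_j-z_i\rangle+\frac1{2p}\sum_{u=1}^p|\langle H_{iu},z_j-z_i\rangle|.
\]
The first term has average $0$ over $i$ and $j$. For fixed $i$ and $u$, the triangle inequality gives
\[
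\E_j|\langle H_{iu},z_j-z_i\rangle|\ge\frac12\,\E_{j,j'}|\langle H_{iu},z_j-z_{j'}\rangle|.
\]
Averaging over $i$ and $u$, and then using Lemma~\ref{lem:matrix} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:avg}
\E_{i,j}\,e_b(i,j)\ge\frac1{4R}\,\E_{j,j'}\|H(z_j-z_{j'})\|_1\ge\frac1{20\sqrt N}\,\E_{j,j'}\|z_j-z_{j'}\|_1.
\end{equation}

Fix a type $\tau$. It has $\lfloor n/2\rfloor$ copies in the block, so at least $n/2$ bundles contain none of them. Counting only the ordered pairs $(j,j')$ in which exactly one of the two bundles contains no copy, we find that
\[
\E_{j,j'}|z_{j\tau}-z_{j'\tau}|\ge\frac2{n^2}\cdot\frac n2\cdot\Big\lfloor\frac n2\Big\rfloor\ge\frac13.
\]
Hence $\E_{j,j'}\|z_j-z_{j'}\|_1\ge N/3$, and the claim follows from \eqref{eq:avg}.
\end{proof}

Summing Claim~\ref{cl:average} over the blocks, we find agents $i,j$ with $\sum_be_b(i,j)\ge\beta\sqrt N/60$. They are distinct, because $e_b(i,i)=0$. From each block choose a criterion that attains $e_b(i,j)$, and let $S$ be the set of the chosen criteria. Then $|S|=\beta\le s$.

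Suppose that deleting $X\subseteq A_j$ removes the envy of agent $i$ in all criteria of $S$. The criterion chosen from block $b$ has values in $\{0,1\}$ and vanishes outside this block, so $X$ contains at least $e_b(i,j)$ goods of block $b$. The blocks are disjoint, and therefore
\[
|X|\ge\frac{\beta\sqrt N}{60}\ge\frac{\beta\sqrt{np}}{480}\ge\frac{\sqrt{n\ell\beta}}{960}\ge\frac{\sqrt{n\ell s}}{1700}.
\]

For chores we use the same instance and define $e_b(i,j)$ through $v_{ir}(A_i)-v_{ir}(A_j)$. This only reverses the sign of $z_j-z_i$. Claim~\ref{cl:average} and the final count, now with $X\subseteq A_i$, are unchanged. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:swise}. \qed

\end{document}
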